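# Random walk in self-affine random potentials of any dimension: Arrhenius law with a prefactor of order one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Metropolis walk on a box of side $L$ in $\mathbb Z^d$, in a fractional Brownian potential of Hurst exponent $0<H<1$. For $d=2$, Monthus and Garel found numerically that the equilibrium time obeys $\ln t_{eq}\simeq L^Hu$, with $u$ random. We determine $\ln t_{eq}$ sample by sample, up to an error of order one, in every dimension and at every temperature $1/\beta$. If $B_1$ is the largest energy barrier of the sample, then $\ln t_{eq}-\beta B_1$ has exponential tails, uniformly in $L$. In particular there is no entropic correction of order $\ln L$. The same law holds for the $k$-th relaxation time, for every fixed $k$. The proof shows that the saddle between two sites is sharp on the lattice scale, although the potential is rough on all scales.

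## I. Introduction

Slow relaxation in disordered media is usually explained by thermal activation over energy barriers. For a landscape with a fixed number of minima at low temperature, this picture is a theorem, and the prefactor is known [1]. A landscape that is rough on all scales raises two questions: (i) how does the barrier grow with the size of the sample? (ii) does the barrier fix the relaxation time, or do the many nearly optimal routes add a correction that also grows with the size?

We consider the continuous centred Gaussian field $U$ on $\mathbb R^d$ with $U(0)=0$ and
$$\mathbb E[U(x)-U(y)]^2=\|x-y\|^{2H},\qquad 0<H<1,$$
where $\|\cdot\|$ is the Euclidean norm. A particle jumps between nearest neighbours of $\Lambda=\{1,\dots,L\}^d$ with the rates
$$W(x\to y)=\min\big(1,e^{-\beta[U(y)-U(x)]}\big).$$
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of minus the generator. The relaxation times are $t_k=1/\lambda_k$, and $t_{eq}=t_1$.

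Let $\Phi(x,y)$ be the minimum, over paths from $x$ to $y$ in $\Lambda$, of the maximum of $U$ on the path. The barriers of the sample are
$$B(x,y)=\Phi(x,y)-\max\big(U(x),U(y)\big),\qquad B_k=\max_{|S|=k+1}\ \min_{x\ne y\in S}B(x,y).\tag{1}$$
Thus $B_1$ is the largest barrier separating a site from the global minimum.

For $d=1$ and $H=1/2$ this is a Sinai model [2]. Localization at the bottom of a valley is due to Golosov [3], and the small eigenvalues were analysed by Bovier and Faggionato [4]. For $d=1$ and $H<1/2$, Mönch has recently described the potential near its extremum [5].

In higher dimension, logarithmically slow diffusion was predicted by Marinari et al. [6]. Rigorous results on that scale are due to Durrett [7] and Mathieu [8]. Monthus and Garel [9] obtained $\ln t_{eq}\simeq L^Hu$ in $d=2$ by numerical strong disorder renormalization, and checked it by other numerical methods [10]. This leading order also follows from self-similarity and the deterministic path bounds of Holley and Stroock [11], which give
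$$\ln t_{eq}=\beta B_1+O(\ln L).$$
To our knowledge no better estimate was available for $d\ge2$. The prefactor could thus have been a power of $L$, since the optimal path might stay close to the saddle level over long distances, or many passes might compete with the saddle.

The aim of this paper is to prove that this does not happen:
$$\boxed{\ \mathbb P\big(|\ln t_k-\beta B_k|>\lambda\big)\le Ce^{-c\lambda}\quad\text{uniformly in }L.\ }\tag{2}$$
Along the way we show that the critical path approximation of Ambegaokar, Halperin and Langer [12] gives the effective resistances of this landscape up to a factor of order one.

Section II decomposes the potential into scales. Section III contains the main new step, a stability theorem for saddles. Section IV derives (2) and the statistics of the relaxation times. Section V concludes.

## II. Multiscale construction of the self-affine potential

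We write $|x|$ for the sup norm and $A^r$ for the set of sites within distance $r$ of $A\subset\mathbb Z^d$. The constants $c,C>0$ may depend on $d$, $H$ and the fixed parameters of each statement, but never on $L$. We shall use the standard consequence of self-similarity and the Borell–TIS inequality [13]: for a cube $D$ of side $\ell$,
$$\mathbb P\big(\max\nolimits_DU-\min\nolimits_DU>t\ell^H\big)\le Ce^{-ct^2}.\tag{3}$$

### A. Reminder on finite-range decompositions

The following construction is standard (compare [14]). Let $\kappa=\kappa_0*\kappa_0$, where $\kappa_0\ge0$ is smooth, radial, nonzero and supported in $\|x\|\le1/2$. Put
$$G_j(x)=\int_{I_j}\kappa(x/t)\,t^{2H-1}dt,\qquad I_0=(0,1],\quad I_j=(2^{j-1},2^j]\ \ (j\ge1).$$
By scaling, $2\sum_j[G_j(0)-G_j(x)]$ is a finite multiple of $\|x\|^{2H}$. We normalize $\kappa$ so that the multiple is one. We may then write
$$U(x)=\sum_{j\ge0}[U_j(x)-U_j(0)],$$
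where the $U_j$ are independent stationary Gaussian fields with covariances $G_j\ge0$. On $\mathbb Z^d$ we have $G_j(x)=0$ for $|x|\ge2^j$, and
$$G_j(0)\asymp2^{2jH},\qquad S_j:=\sum_zG_j(z)\ge c\,2^{j(d+2H)},$$
$$\mathbb E[U_j(x)-U_j(y)]^2\le C\,2^{2jH}\min\big(1,2^{-2j}|x-y|^2\big).\tag{4}$$
Since $U_0$ is i.i.d. on $\mathbb Z^d$, the increments of $U$ are nondegenerate.

### B. Local deformations of the potential

Only increments matter, so potentials are regarded modulo constants. Let $\zeta$ lie in the Gaussian space spanned by the $U_j$. A *profile* of $\zeta$ is a function $h$ such that
$$h(x)-h(y)=\mathbb E\big[\zeta\,(U(x)-U(y))\big].$$
If $\xi_1,\dots,\xi_n$ are independent standard variables with profiles $h_i$, then $V=U-\sum_i\xi_ih_i$ is independent of them. If a standard variable $\xi$ is a linear functional of $U_j$ alone, we use the profile $\mathbb E[\xi U_j(x)]$, which is bounded by $C2^{jH}$.

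For a finite set $A$, the variable $\zeta_{A,j}=S_j^{-1}\sum_{z\in A}U_j(z)$ has the profile
$$\chi_{A,j}(x)=S_j^{-1}\sum_{z\in A}G_j(x-z)\in[0,1].$$
This bump equals $1$ if $\{x\}^{2^j}\subset A$, and vanishes if $\operatorname{dist}(x,A)\ge2^j$. Moreover,
$$\mathbb E\,\zeta_{A,j}^2\le|A|/S_j\le C|A|\,2^{-j(d+2H)}.\tag{5}$$

## III. Stability of saddles and valley bottoms

We measure how often the saddle jumps over a long distance when the potential is deformed. A recursion over scales shows that such jumps are rare.

### A. Selection rules and jump intensities

For $v:\Lambda\to\mathbb R$, let $F(v)=\min_{\pi\in\mathcal F}\max_\pi v$, with one of two choices:

- *Saddle rule:* $\mathcal F$ consists of the paths in $\Lambda$ between two given sites $a\neq b$. Then $F(U)=\Phi(a,b)$.
- *Bottom rule:* $\mathcal F$ consists of the single sites of a given nonempty set $D\subset\Lambda$. Then $F(U)=\min_DU$.

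The function $F$ is continuous and nondecreasing, and it commutes with adding constants. If $v$ has no ties, the *selected site* $s(v)$ is the site where $v=F(v)$. It depends only on the ordering of the values. We write $s=s(U)$. All constants below are independent of $a$, $b$ and $D$.

Let $\mathcal J_{xy}$ be the set of $v$ whose only tie is $v(x)=v(y)$, and for which the two ways of breaking the tie select different sites. By continuity of $F$, these two sites are $x$ and $y$. Define the jump intensities
$$q(x,y)=\frac{\mathbb P\big(U\in\mathcal J_{xy}\mid U(x)=U(y)\big)}{\sqrt{2\pi}\,\|x-y\|^H},\qquad J(r)=\sum_{x,y\in\Lambda:\ |x-y|>r}q(x,y).$$

Write $U=V+\xi h$ as in Section II B, and consider the line $u\mapsto V+uh$. By nondegeneracy, almost surely its ties occur one at a time. The selected site is therefore piecewise constant, and it *jumps* between $x$ and $y$ when the line crosses $\mathcal J_{xy}$. This requires $h(x)\ne h(y)$.

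We give a jump at $u$ the *weight* $\varphi(u)$, where $\varphi$ is the standard normal density. An absent jump has weight zero. Then
$$\mathbb E[\text{weight of the jump between }x\text{ and }y]=|h(x)-h(y)|\,q(x,y).\tag{6}$$
This is an elementary case of Rice's formula. Indeed, let $u_{xy}$ be the parameter at which $x$ and $y$ tie. Given $V$, the density of $U(x)-U(y)$ at zero is $\varphi(u_{xy})/|h(x)-h(y)|$. Multiplying by the indicator of $V+u_{xy}h\in\mathcal J_{xy}$ and averaging over $V$ gives $q(x,y)$.

The first lemma decouples a local event from the position of $s$.

**Lemma 1.** *Let $\xi_1,\dots,\xi_n$ be independent standard variables whose profiles vanish outside $A$ and are bounded by $\sigma$. Let $V=U-\sum_i\xi_ih_i$, and let $\mathcal A\in\sigma(V,\xi_1,\dots,\xi_n)$ satisfy $\mathbb P(\mathcal A\mid V)\le\varepsilon$. Then, for $A'\supset A$,*
$$\mathbb P(\mathcal A,\ s\in A')\le\varepsilon\,\mathbb P(s\in A')+3n\sigma\sum_{x\in A,\ y\notin A'}q(x,y).$$

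*Proof.* Replace the $\xi_i$ one by one by independent copies $\xi_i'$. Every intermediate field has the law of $U$. Given $V$, the last field is independent of $\mathcal A$. So the probability that $\mathcal A$ occurs and the last field selects a site of $A'$ is at most $\varepsilon\,\mathbb P(s\in A')$.

If the selected site leaves $A'$ at step $i$, there is a jump between some $x\in A'$ and $y\notin A'$, at a parameter between $\xi_i$ and $\xi_i'$. Since $h_i(y)=0$, we have $x\in A$. A given $u$ lies between $\xi_i$ and $\xi_i'$ with probability at most $e^{-u^2/2}\le3\varphi(u)$. Now apply (6) and sum over $i$. ∎

### B. Number of passes in a cube

Let $r$ be a power of two. Tile $\mathbb Z^d$ by cubes $Q$ of side $r$, keep those meeting $\Lambda$, and put $\hat Q=Q^r\cap\Lambda$. We define the *candidates* of $Q$ for a potential $v$.

For the bottom rule, the only candidate is the minimizer of $v$ on $Q\cap D$, if this set is nonempty.

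For the saddle rule, $x\in Q\cap\Lambda$ is a candidate if $x\in\{a,b\}$ or if $x$ is a *pass*. This means that two distinct components of $\{z\in\hat Q:v(z)<v(x)\}$ are adjacent to $x$, and that each contains $a$, $b$, or a site at distance at least $r$ from $x$.

If $s(v)\in Q$, then $s(v)$ is a candidate. For the saddle rule, follow an optimal self-avoiding path away from $s(v)$ in both directions. The two components so obtained are distinct, since otherwise $a$ and $b$ would be connected below the level $F(v)$.

The number $N_Q$ of candidates for $U$ depends only on the increments in $\hat Q$. The next lemma says that it is small, even near the selected site.

**Lemma 2.** *Fix $0<\theta<H$ and $\nu>0$, and put $p=(4d+3)/(H-\theta)$. The following holds for all dyadic $r\geq C$. If $J(t)\le Mt^{\theta-H}$ for all $t\ge4r$, then*
$$\sum_Q\mathbb P\big(N_Q>r^\nu,\ s\in Q^{r^p}\big)\le(1+M)\,r^{-d-1}.$$

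*Proof.* Only the saddle rule needs a proof. Fix $\eta>0$ smaller than $1-H$, $H/4$ and $\nu H/(3d)$. Put $\delta=r^{H-\eta}$ and $p'=pd+3d+2$. We introduce two kinds of bad events.

*(1) Shallow clusters.* Let $x\in Q\cap\Lambda$ and let $x'$ be a neighbour of $x$. The bad event is that the component of $x'$ in
$$\{z\in\Lambda:\ |z-x|\le r,\ U(z)<U(x)\}$$
reaches distance $r$ from $x$ but contains no site with $U\le U(x)-\delta$.

Fix an integer $n\ge p'/\eta$, and let $\ell_0=2^j$ be the largest power of two with $8n\ell_0\le r$. For $1\le l\le n$, let
$$\Sigma_l=\{z:|z-x|=(8l-4)\ell_0\},$$
and let $\xi_l$ be $\zeta_{A_l,j}$ normalized to variance one, where $A_l=\Sigma_l^{\ell_0}$. These variables are independent, because $U_j$ has range $\ell_0$. The profile $h_l$ is nonnegative and supported in $\Sigma_l^{2\ell_0}$. By (5), it equals a constant $\tau_l\ge cr^H$ on $\Sigma_l$. Put $V=U-\sum_l\xi_lh_l$.

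The bad event implies, for every $l$, the following event $\mathcal E_l$: the component of $x'$ in
$$\{z\in\Lambda:\ |z-x|\le8l\ell_0,\ U(z)<U(x)\}$$
meets $\Sigma_l$ but contains no site with $U\le U(x)-\delta$. The event $\mathcal E_l$ depends only on $V,\xi_1,\dots,\xi_l$.

Decreasing $\xi_l$ can only enlarge this component, since $h_l\ge0$ and $h_l(x)=0$. It also lowers the potential on $\Sigma_l$ at rate $\tau_l$. Hence, if $\mathcal E_l$ holds for $\xi_l=u$, it fails for all $\xi_l\le u-\delta/\tau_l$. Given $V,\xi_1,\dots,\xi_{l-1}$, the event $\mathcal E_l$ thus confines $\xi_l$ to an interval of length $\delta/\tau_l$. It follows that
$$\mathbb P(\text{bad event}\mid V)\le\prod_{l=1}^n\frac{\delta}{\tau_l}\le Cr^{-p'}.$$

*(2) Large increments.* Put $r_i=\max(r,2^i)$ for $i\geq0$. For $x\ne y$ in $\hat Q$, let $\xi$ be $U_i(x)-U_i(y)$ normalized to variance one. The bad event is $|\xi|>r_i^\eta$. It has probability at most $Cr_i^{-p'}$, and the profile of $\xi$ is supported in $Q^{2r_i}$.

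*(3) Counting.* Suppose that no bad event occurs for $Q$. Summing the standard deviations in (4) over $i$, and using $\eta<1-H$, gives
$$|U(x)-U(y)|\le Cr^\eta|x-y|^H\qquad(x,y\in\hat Q).$$
This is less than $\delta$ whenever $|x-y|\le\ell:=\lfloor r^{1-3\eta/H}\rfloor$. Mark the sites of an $\ell$-net of $\hat Q$, together with $a$ and $b$ if they lie in $\hat Q$. This marks at most $C(r/\ell)^d$ sites.

Each of the two components at a pass $x$ contains a marked site. Indeed, if it contains neither $a$ nor $b$, it reaches distance $r$ from $x$. By step (1) it contains a site $z$ with $U(z)\le U(x)-\delta$. It therefore contains the whole box $\{z\}^\ell\cap\hat Q$, and hence a point of the net.

Now add the sites of $\hat Q$ in order of increasing $U$. Every pass merges two components containing marked sites, so there are fewer passes than marked sites. Thus $N_Q\le C(r/\ell)^d\le r^\nu$.

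*(4) Decoupling.* Give the events of step (1) the index $i=0$. For each $Q$ and $i$ there are at most $Cr^{2d}$ bad events. Apply Lemma 1 to each of them, with
$$A=Q^{2r_i},\qquad A'=Q^{r_i^p},\qquad\sigma\le Cr_i,\qquad\varepsilon=Cr_i^{-p'}.$$
As $Q$ varies, a site belongs to at most $Cr_i^{pd}$ sets $A'$ and to at most $Cr_i^d$ sets $A$. The sum in the statement is therefore at most
$$Cr^{2d}\sum_{i\ge0}\Big[r_i^{pd-p'}+r_i^{d+1}J(r_i^p/2)\Big]\le C(1+M)\sum_{i\ge0}r_i^{-d-2}\le C(1+M)\,r^{-d-2}\ln r.$$
This proves the lemma for large $r$. ∎

### C. Recursion over scales

**Proposition 3.** *For every $0<\theta<H$ there is $C$ such that $J(r)\le Cr^{\theta-H}$ for all $r\ge C$.*

*Proof.* Let $r=2^j$ and fix a cube $Q$. Let $\xi$ be $\zeta_{Q^{2r},j}$ normalized to variance one. Its profile $h$ equals a constant $\tau\ge cr^H$ on $Q^r$, vanishes outside $Q^{3r}$, and satisfies $0\le h\le\tau$. The constant $\tau$ is the same for all $Q$. Write $U=V+\xi h$.

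The candidates of $Q$ do not change along the line $V+uh$, so $N_Q$ is a function of $V$. For $x\in Q\cap\Lambda$, the function
$$u\longmapsto F(V+uh)-(V+uh)(x)=F\big(V+u(h-\tau)\big)-V(x)$$
is monotone. Hence $x$ is selected on an interval of values of $u$. It follows that at most $2N_Q$ jumps involve a site of $Q$.

Let $X_Q$ be the total weight of these jumps. For $\rho\ge6r$, let $X_{Q,\rho}$ be the total weight of the jumps between $Q^\rho$ and its complement. We claim that
$$X_Q\le4N_Q\big[\mathbb P(s\in Q^\rho\mid V)+X_{Q,\rho}\big].\tag{7}$$
Consider a jump at $u_0$ involving a site of $Q$. Take the interval $[u_0-1,u_0]$ if $u_0\ge0$, and $[u_0,u_0+1]$ otherwise. On this interval $\varphi\ge\varphi(u_0)/2$. Either the interval contains a jump counted in $X_{Q,\rho}$, or the selected site stays in $Q^\rho$ throughout it. In both cases $\varphi(u_0)$ is at most twice the bracket in (7). This proves the claim.

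By (6) and a count of overlaps,
$$\sum_Q\mathbb EX_Q\ge\tau J(4r),\qquad\sum_Q\mathbb EX_{Q,\rho}\le C\tau J(\rho/2),\qquad\sum_Q\mathbb P(s\in Q^\rho)\le C(\rho/r)^d.$$
Put $\epsilon=\theta/(2d)$ and $\nu=\epsilon(H-\theta)/2$. When $N_Q\le r^\nu$, use (7) with $\rho=r^{1+\epsilon}$. Otherwise use it with $\rho=r^p$ and the bound $N_Q\le r^d$. For large $r$ we obtain
$$
\begin{aligned}
J(4r)\le{}&Cr^\nu\Big[r^{\epsilon d-H}+J(r^{1+\epsilon}/2)\Big]\\
&+Cr^d\Big[r^{-H}\sum_Q\mathbb P\big(N_Q>r^\nu,\ s\in Q^{r^p}\big)+J(r^p/2)\Big].
\end{aligned}\tag{8}
$$

Let $r_*$ be a large power of two, and set $M=\sup_{t\ge4r_*}t^{H-\theta}J(t)$. This is finite, because $J(t)=0$ for $t\ge L$. For dyadic $r\ge r_*$, Eq. (8) and Lemma 2 give
$$r^{H-\theta}J(4r)\le Cr^{\nu-\theta/2}+CMr^{-\nu}+C(1+M)r^{-1}.$$
Here $\nu\le\theta/2$, and $C$ does not depend on $r_*$ or $L$. Since $J$ is nonincreasing, we conclude that $M\le C+CMr_*^{-\nu}$. Choosing $r_*$ with $Cr_*^{-\nu}\le1/2$ bounds $M$ uniformly in $L$. ∎

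### D. Shape of the potential around the selected site

**Theorem 4.** *Let $0<\alpha<H$ and $r\ge1$, and put*
$$w(y)=|y-s|^\alpha\,\mathbf 1\{|y-s|>r\}.$$
*With probability at least $1-Cr^{-(H-\alpha)/3}$,*
$$F(U+w)=F(U-w)=F(U).$$

For the saddle rule, this says that some path from $a$ to $b$ satisfies $U\le\Phi(a,b)-w$ everywhere, while the set $\{U\ge\Phi(a,b)+w\}$ meets every such path. For the bottom rule, it says that $U\ge\min_DU+w$ on $D$.

*Proof.* We may assume that $r$ is large. Put $\theta=(H-\alpha)/3$, and let $j_0$ be the largest integer with $3\cdot2^{j_0}\le r$. For $x\in\Lambda$ define
$$g_x=6\sum_{j\ge j_0}2^{j\alpha}\big(1-\chi_{A_j,j}\big),\qquad A_j=\{x\}^{2^{j+1}}.$$
The factor $1-\chi_{A_j,j}(y)$ vanishes for $|y-x|\le2^j$ and equals one for $|y-x|\ge3\cdot2^j$. Hence $g_x(x)=0$ and $g_s\ge w$. By monotonicity of $F$, it suffices to prove the theorem with $g_s$ in place of $w$. Proposition 3 gives
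$$\sum_{x,y}g_x(y)\,q(x,y)\le6\sum_{j\ge j_0}2^{j\alpha}J(2^j)\le Cr^{-2\theta}.\tag{9}$$

The function $g_x$ is a profile of $-6\sum_{j\ge j_0}2^{j\alpha}\zeta_{A_j,j}$. By (5), this variable has standard deviation $\varepsilon\le Cr^{-3\theta}$. Normalize it to $\xi$, and write $U=V+\xi h$ with $h=g_x/\varepsilon$.

Since $h\ge0$ and $h(x)=0$, the set
$$I=\{u:F(V+uh)=V(x)\}$$
is a closed interval, possibly empty or unbounded. Almost surely, $s=x$ if and only if $\xi\in I$. If $s=x$ and $F(U\pm g_x)\ne F(U)$ for one of the two signs, then $\xi$ lies within $\varepsilon$ of an endpoint of $I$. When $I$ has positive length, its finite endpoints are jumps involving $x$.

Let $\mu$ be the standard Gaussian measure and let $n=\lfloor r^\theta\rfloor$, so that $n\varepsilon\le1$. We claim that
$$\mu\{u\in I:\operatorname{dist}(u,\partial I)\le\varepsilon\}\le\frac2n\,\mu(I)+4n\varepsilon\sum_{u\in\partial I}\varphi(u).\tag{10}$$
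By symmetry, consider only the strip at a finite left endpoint $u_0$. There are three cases.

- If $u_0\ge-1$, the strip has measure at most $2\varepsilon\varphi(u_0)$.
- If $u_0<-1$ and $[u_0,u_0+n\varepsilon]\subset I$, then $\varphi$ increases on this interval. The strip has measure at most $\mu(I)/n$.
- Otherwise $I=[u_0,u_1]$ with $u_1<u_0+n\varepsilon<0$, and $\mu(I)\le n\varepsilon\varphi(u_1)$.

This proves (10).

Take expectations in (10), apply (6), and sum over $x$. By (9), the probability of failure is at most
$$\frac2n+4n\sum_{x,y}g_x(y)\,q(x,y)\le Cr^{-\theta}.\qquad∎$$

## IV. Statistics of the relaxation times of finite systems

From now on we fix $k\ge1$ and $\beta_0>0$, and assume $L^d>k$. Unless stated otherwise, constants are uniform in $\beta\ge\beta_0$.

### A. Master equation and effective resistances

The dynamics is reversible for the weights $m(x)=e^{-\beta U(x)}$. Its Dirichlet form is
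$$\mathcal D(f)=\sum_{\text{edges }xy}e^{-\beta\max(U(x),U(y))}\,[f(x)-f(y)]^2.$$
The effective resistance is $R(x,y)=\sup_f[f(x)-f(y)]^2/\mathcal D(f)$. We use three standard facts [15]:

- $R$ is a metric.
- $R(x,y)$ is at most the sum of the edge resistances along any path from $x$ to $y$.
- $1/R(x,y)$ is at most the total conductance of any set of edges separating $x$ from $y$.

An optimal path, and the set of edges having an endpoint with $U\ge\Phi(x,y)$, give the deterministic bounds
$$(dL^d)^{-1}\le R(x,y)\,e^{-\beta\Phi(x,y)}\le L^d\qquad(x\ne y).\tag{11}$$
Theorem 4 removes the powers of $L$.

**Corollary 5.** *For all $K\ge1$, all $a\ne b$ and all nonempty $D\subset\Lambda$, each of the following holds with probability at least $1-CK^{-c}$:*
$$K^{-1}\le R(a,b)\,e^{-\beta\Phi(a,b)}\le K,\qquad\qquad\sum_{x\in D}m(x)\le K\max_{x\in D}m(x).$$

*Proof.* Apply Theorem 4 with $\alpha=H/2$, and note that $Z:=\sum_ye^{-\beta w(y)}\le Cr^d$. The path in that theorem, taken self-avoiding, gives $R(a,b)\le2Ze^{\beta\Phi(a,b)}$. The edges touching $\{U\ge\Phi(a,b)+w\}$ separate $a$ from $b$, so $1/R(a,b)\le2dZe^{-\beta\Phi(a,b)}$. The bottom rule gives $\sum_Dm\le Z\max_Dm$. Take $r=cK^{1/d}$. ∎

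We also need two variational bounds, in the spirit of [1]. Let $S\subset\Lambda$ have $k+1$ elements, and let $y(\cdot):\Lambda\to\Lambda$ take at most $k$ values. Then
$$\frac1{k(k+1)}\min_{x\ne y\in S}m(x)R(x,y)\ \le\ t_k\ \le\ \sum_{x\in\Lambda}m(x)R\big(x,y(x)\big).\tag{12}$$

For the upper bound, take a nonzero combination $f$ of the first $k+1$ eigenfunctions that vanishes on the range of $y(\cdot)$. Then $\mathcal D(f)\le\lambda_k\sum mf^2$ and $f(x)^2\le R(x,y(x))\mathcal D(f)$. Multiply the second inequality by $m(x)$ and sum.

For the lower bound, let $f_{xy}\in[0,1]$ be the equilibrium potential equal to $1$ at $x$ and $0$ at $y$. For $x\in S$ put $f_x=\min_{y\in S\setminus\{x\}}f_{xy}$, so that $\mathcal D(f_x)\le\sum_y1/R(x,y)$. A combination $f=\sum_{x\in S}c_xf_x$ satisfies
$$\sum mf^2\ge\sum_{x\in S}m(x)c_x^2,\qquad\mathcal D(f)\le(k+1)\sum_{x\in S}c_x^2\,\mathcal D(f_x).$$
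The min–max principle gives the claim.

### B. Size of the barriers

**Lemma 6.** *For $1\le n\le L$, we have $\mathbb P\big(B_k<L^Hn^{-H/2}\big)\le Cn^{-c}$.*

*Proof.* We may assume that $n$ is large. Choose $\ell=2^j\in[Ln^{-1/2},2Ln^{-1/2})$. Place at least $cn^{1/2}$ sites $z_i$ at mutual distances greater than $2\ell$, with $\{z_i\}^\ell\subset\Lambda$. Put
$$Y_i=\min_{|z-z_i|=\ell}U(z)-U(z_i).$$
Then $B(z_i,z_{i'})\ge\min(Y_i,Y_{i'})$ for $i\neq i'$. It suffices to find $k+1$ indices with $Y_i\ge\ell^H$.

The variables $\xi_i=U_j(z_i)/G_j(0)^{1/2}$ are independent, and their profiles $h_i$ vanish at distance at least $\ell$ from $z_i$. Hence
$$Y_i=Y_i^0-G_j(0)^{1/2}\xi_i,$$
where $Y_i^0$ is a function of $V=U-\sum_i\xi_ih_i$. By (3), $\mathbb P(Y_i^0<-t\ell^H)\le Ce^{-ct^2}$. By Markov's inequality, at least half of the indices satisfy $Y_i^0\ge-t\ell^H$, except with probability $Ce^{-ct^2}$.

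Given $V$, each such index independently has $Y_i\ge\ell^H$ with probability at least $\mathbb P(\xi_1\le-C(t+1))$. This is at least $n^{-1/4}$ if $t$ is a small multiple of $\sqrt{\ln n}$. There are then $k+1$ successes, except with probability $Ce^{-cn^{1/4}}$. ∎

### C. Arrhenius law

**Theorem 7.** *Let $d\ge1$, $0<H<1$, $k\ge1$ and $\beta_0>0$. There are $c,C>0$ such that, for all $L$ with $L^d>k$, all $\beta\ge\beta_0$ and all $\lambda\ge0$,*
$$\mathbb P\big(|\ln t_k-\beta B_k|>\lambda\big)\le Ce^{-c\lambda}.$$

*Proof.* *(1) Deterministic bound.* Let $S$ attain the maximum in (1). To construct a second set, scan the sites in order of increasing $U$. Keep $x$ if $B(x,y)>B_k$ for every site $y$ kept earlier. By (1), at most $k$ sites are kept. Every $x$ has a kept site $y(x)$, possibly itself, with
$$U(y(x))\le U(x),\qquad\Phi(x,y(x))\le U(x)+B_k.\tag{13}$$
With these choices, (11) and (12) give $|\ln t_k-\beta B_k|\le C\ln L$.

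*(2) Coarse graining.* Let $n_0\le n\le L$, where $n_0$ is a large constant. Divide $\Lambda$ into $n^d$ rectangular boxes $D_i$ with sides at most $2L/n$. Fix a deterministic reference site in each box, and write $\bar x$ for that of the box containing $x$. Let $\omega$ be the largest oscillation of $U$ in a box. Put $K=n^{C_1}$, with $C_1$ large.

By (3), Lemma 6 and a union bound in Corollary 5, the following hold together with probability at least $1-Cn^{-c}$:

- $\omega\le L^Hn^{-3H/4}$ and $B_k\ge L^Hn^{-H/2}$;
- the bounds of Corollary 5 hold for all pairs of distinct reference sites and for all boxes $D_i$.

We work on this event. Since $B_k-\omega\ge\frac12L^{H/2}$, $K\le L^{C_1}$ and $L\ge n_0$, we have
$$2dL^{d+1}e^{\beta\omega}\le e^{\beta B_k}/(2K).\tag{14}$$
Joining each site to its reference site inside its box gives, whenever $U(y)\le U(x)$,
$$\Phi(x,\bar x),\ \Phi(y,\bar y)\le U(x)+\omega,\qquad m(x)\,|R(x,y)-R(\bar x,\bar y)|\le2dLe^{\beta\omega}.\tag{15}$$
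We also use the ultrametric inequality $\Phi(x,z)\le\max(\Phi(x,y),\Phi(y,z))$.

*(3) Lower bound.* Let $x\ne y$ be in $S$, with $U(y)\le U(x)$. Then $\Phi(x,y)\ge U(x)+B_k>U(x)+\omega$. By (15) and ultrametricity, $\bar x\ne\bar y$ and $\Phi(\bar x,\bar y)\ge U(x)+B_k$. Hence
$$m(y)R(x,y)\ge m(x)R(x,y)\ge\frac{e^{\beta B_k}}K-2dLe^{\beta\omega}\ge\frac{e^{\beta B_k}}{2K}.$$
By (12), $t_k\ge e^{\beta B_k}/[2k(k+1)K]$.

*(4) Upper bound.* Let $a_i$ be the minimizer of $U$ on $D_i$, and put $y_i=y(a_i)$. By (13), (15) and ultrametricity, $\Phi(\bar a_i,\bar y_i)\le U(a_i)+B_k$. Therefore
$$R(\bar a_i,\bar y_i)\sum_{x\in D_i}m(x)\le K^2e^{\beta B_k}.$$
Apply (12) with the map sending all of $D_i$ to $y_i$. Since $U(y_i)\le U(x)$ on $D_i$, Eqs. (15) and (14) give
$$t_k\le n^dK^2e^{\beta B_k}+2dL^{d+1}e^{\beta\omega}\le2n^dK^2e^{\beta B_k}.$$

We have shown that $|\ln t_k-\beta B_k|\le C_2\ln n$ with probability at least $1-Cn^{-c}$, for $n_0\le n\le L$. For $n>L$ the same inequality always holds by step (1), after enlarging $C_2$. Taking $n=\lfloor e^{\lambda/C_2}\rfloor$ completes the proof. ∎

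### D. Average, width and limit distribution

Let $u_k$ be defined as in (1) for the field $U$ on $[0,1]^d$, using continuous paths and a supremum over $(k+1)$-tuples of points.

**Corollary 8.** *The variable $u_k$ is almost surely positive and is not constant. For fixed $\beta$, $L^{-H}\ln t_k$ converges to $\beta u_k$ in law and with all moments. The average and the width of $\Gamma_{eq}=\ln t_{eq}$ satisfy*
$$\mathbb E\,\Gamma_{eq}=\beta\,\mathbb EB_1+O(1)\sim\beta L^H\,\mathbb Eu_1,$$
$$\sqrt{\operatorname{Var}\Gamma_{eq}}=\beta\sqrt{\operatorname{Var}B_1}+O(1)\sim\beta L^H\sqrt{\operatorname{Var}u_1}.$$

*Proof.* The field $\tilde U(x)=L^{-H}U(Lx)$ has the law of $U$. Continuous paths and rescaled lattice paths approximate each other within distance $C/L$. So $|L^{-H}B_k-u_k(\tilde U)|$ is at most a constant times the modulus of continuity of $\tilde U$ at scale $C/L$. By (3), all moments of this modulus tend to zero, and all moments of $u_k\le2\sup|U|$ are finite. Theorem 7 now gives the convergence and both expansions.

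Lemma 6 gives $u_k>0$ almost surely. Finally, $\mathbb P(u_k<\varepsilon)>0$ for every $\varepsilon>0$, because a centred Gaussian measure on $C([0,1]^d)$ charges every ball around zero. Hence $u_k$ is not constant. ∎

The leading terms are the scaling observed in [9] and implied by the path bounds of [11]. The $O(1)$ remainders are new.

## V. Conclusion

We have proved that each of the slowest relaxation times in a fractional Brownian potential equals $e^{\beta B_k}$ times a random factor whose tails are controlled uniformly in the size. This holds in every dimension, for every $0<H<1$ and at every temperature. The geometric reason is Theorem 4. Outside a core of size of order one around the saddle, a path descends and a separating set rises at least like $|y-s|^\alpha$, for any $\alpha<H$.

Our results concern the exact spectrum of the master equation, and we have not analysed the decimation algorithm used in [9] to approximate it. We have also not proved that the prefactor $t_ke^{-\beta B_k}$ converges in law. A natural route would be to construct the limit of the potential seen from its saddle.
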